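\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathbb L}}
\newcommand\F{{\mathcal F}}
\newcommand\card{{\mathrm{card}}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Notation}{Notation}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf \Large Berry--Esseen bounds for stationary sequences under projective criteria: typical and exceptional sample sizes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip10pt
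\begin{center}{\bf Abstract}\end{center}

We prove that, for any stationary sequence, a rate in the conditional central limit theorem for the minimal distance $W_1$ is also, up to a logarithm, a rate for the Kolmogorov distances $\Delta_1,\Delta_2,\dots$, once these are rearranged in decreasing order. For stationary martingale differences in $\LL^p$ satisfying a projective criterion, the $n$-th largest of these distances is $O((n^{-1}\log n)^{p/2-1})$ if $2<p<3$, and $O(n^{-1/2}(\log n)^{3/2})$ if $p=3$. The first bound is optimal, logarithm included. The rearrangement cannot be avoided: at exceptional values of $n$, the much slower rate $n^{-(p-2)/(2p-2)}$ cannot be improved, even for stationary martingales with constant conditional variance. We apply the results to linear processes, expanding maps and bounded weakly dependent sequences.

\section{Introduction and Notations}

Let $(X_i)_{i\in\Z}$ be a strictly stationary sequence of centered real random variables, and let $S_n=X_1+\dots+X_n$. Suppose that $n^{-1/2}S_n$ converges in distribution to $N(0,\sigma^2)$, with $\sigma>0$. This paper is about the size of
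$$
\Delta_n=\sup_{x\in\R}\big|\PP(S_n\le x\sigma\sqrt n)-\Phi(x)\big| ,
$$
where $\Phi$ is the standard normal distribution function (d.f.).

For independent variables in $\LL^p$, $p\in]2,3]$, the Berry--Esseen theorem gives $\Delta_n=O(n^{1-p/2})$. Bounds of this order are known for dependent variables which have some additional structure: uniform mixing (Rio (1996)), a spectral gap (Herv\'e and P\`ene (2010)), or a representation in terms of independent innovations (Jirak (2016, 2026)).

For martingales the known rates are much slower. After the work of Heyde and Brown (1970), Bolthausen (1982) established the rate $n^{-1/4}$ for martingale differences with bounded third moments and constant conditional variances, and showed that it is optimal for triangular arrays. In the stationary case, Jan (2001) obtained the same rate with non-constant conditional variances. Dedecker, Merlev\`ede and Rio (2009), quoted below as DMR, considered stationary martingale differences in $\LL^p$ such that
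\begin{equation}\label{proj}
\sum_{n\ge1}n^{p/2-2}\,\big\|n^{-1}\E(S_n^2|\F_0)-\sigma^2\big\|_{p/2}<\infty .
\end{equation}
They proved that the minimal distance $W_1$ to the normal law then decreases as in the independent case, that is as $n^{1-p/2}$ (with a factor $\log n$ when $p=3$). For the Kolmogorov distance they obtained, by a comparison of metrics,
\begin{equation}\label{old}
\Delta_n=O\big(n^{-\frac{p-2}{2(p-1)}}\big)\ \text{ if } p<3,\qquad \Delta_n=O\big(n^{-1/4}\sqrt{\log n}\big)\ \text{ if }p=3 .
\end{equation}
The exponent in (\ref{old}) is optimal for non-stationary arrays (Dedecker, Merlev\`ede and Rio (2022)). A similar loss occurs for other dependent sequences. For instance, the optimal rate $n^{-1/2}$ for $W_2$ (Dedecker, Merlev\`ede and Rio (2023), Hafouta and Lepp\"anen (2026)) only yields $\Delta_n=O(n^{-1/3})$. To our knowledge, it was not known whether this loss is real for stationary sequences.

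We show that it is real, but that stationarity confines it to a very small set of sample sizes. Let $\Delta_n^*$ be the $n$-th largest term of the sequence $(\Delta_k)_{k\ge1}$:
$$
\Delta_n^*=\inf\big\{\delta>0:\ \card\{k\ge1:\Delta_k>\delta\}<n\big\}.
$$
Under (\ref{proj}) we prove that
\begin{equation}\label{new}
\Delta_n^*=O\Big(\Big(\frac{\log n}{n}\Big)^{p/2-1}\Big)\ \text{ if }p<3,\qquad \Delta_n^*=O\Big(\frac{(\log n)^{3/2}}{\sqrt n}\Big)\ \text{ if }p=3 .
\end{equation}
Thus, with three moments, the error exceeds $\delta$ for at most $\delta^{-2}$ values of $n$, up to logarithms, as in the independent case. On the other hand, these values can be almost as large as $\delta^{-4}$. Indeed we construct stationary martingales which show that the exponent in (\ref{old}) is optimal for every $p\in]2,3]$, and that (\ref{new}) is optimal for $p<3$. For $p=3$, a factor $\log n$ remains between our upper and lower bounds for $\Delta_n^*$.

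The estimate (\ref{new}) is a particular case of our main result, Theorem \ref{ThW1}, which holds for every stationary sequence. It says that if the conditional law of $n^{-1/2}S_n$ given the past converges for $W_1$ at a rate $v(n)$, regular and not faster than $n^{-1/2}$, then $\Delta_n^*=O(v(n/\log n))$. If the same rate holds for $W_2$, then $\Delta_n^*=O(v(n))$.

The idea is the following. When $W_1$ is small, the conditional d.f.\ of the sum of the last $M$ variables differs from the Gaussian one only by narrow bumps. A bump affects $\PP(S_n\le x)$ only if $x-S_{n-M}$ falls into it. If $S_{n-M}$ were independent of the last block, this would be unlikely, and a convolution inequality of Mattner (2024) makes this precise. We replace independence by a summation over $n$. By stationarity, the same last block can be used for all $n$, so that the sum of the errors becomes the time spent in the bumps by a single path. This occupation time is controlled by return probabilities, which are again quantities of the type to be estimated. We obtain in this way a recursion which can be closed.

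The paper is organized as follows. Section \ref{SecMart} contains the upper and lower bounds for martingales, and Section \ref{SecStat} the results for general stationary sequences. Applications are given in Section \ref{SecAppl}. The main results are proved in Section \ref{SecProofs}, with the help of three lemmas gathered in the Appendix. The statements of DMR are quoted with the numbering of the first arXiv version.

\subsection{Preliminary notations}

We work on a probability space $(\Omega,\mathcal A,\PP)$ equipped with an invertible bimeasurable measure preserving map $T$. We fix a $\sigma$-algebra $\F_0\subseteq T^{-1}(\F_0)$ and put $\F_i=T^{-i}(\F_0)$. The variable $X_0$ is integrable and {\em $\F_0$-measurable}, $X_i=X_0\circ T^i$ and $S_0=0$. Ergodicity is not assumed.

We write $G_v$ for the law $N(0,v)$, $\Phi_v$ for its d.f.\ and $\varphi_v$ for its density. The letter $Y$ stands for a standard normal variable independent of everything else. If $\mu$ and $\nu$ are laws on $\R$ with d.f.'s $F$ and $H$, then
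$$
W_r(\mu,\nu)=\Big(\int_0^1|F^{-1}-H^{-1}|^r\Big)^{1/r}\quad (r\ge1),\qquad W_1(\mu,\nu)=\int_\R|F-H| .
$$
Let $P_{S_n|\F_0}$ be the conditional law of $S_n$ given $\F_0$. For a fixed $\sigma>0$, we set
$$
w_r(n)=\Big(\E\,W_r^r\big(P_{S_n|\F_0},G_{n\sigma^2}\big)\Big)^{1/r}.
$$
The sums are not normalized here, so that $w_r(n)=O(1)$ corresponds to the rate $n^{-1/2}$. An integer is called {\em dyadic} if it belongs to $\{1,2,4,\dots\}$.

\section{Stationary sequences of martingale differences}\label{SecMart}

\begin{Theorem}\label{ThMart}
Let $p\in]2,3]$ and let $(X_i)_{i\in\Z}$ be a stationary sequence of martingale differences in $\LL^p$ with respect to $(\F_i)_{i\in\Z}$. Assume that $\sigma^2=\E(X_0^2)>0$ and that (\ref{proj}) holds. Then $w_1(n)=O(n^{(3-p)/2})$ if $p<3$, $w_1(n)=O(\log n)$ if $p=3$, and the bounds (\ref{new}) hold.
\end{Theorem}

\begin{Remark}
An equivalent form of (\ref{new}) is that, as $\delta\to0$,
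$$
\card\{n:\Delta_n>\delta\}=
\begin{cases}O\big(\delta^{-2/(p-2)}\log(1/\delta)\big)&\text{if }p<3,\\ O\big(\delta^{-2}\log^3(1/\delta)\big)&\text{if }p=3.\end{cases}
$$
In particular, for any $\eta>0$ there is $c>0$ such that $\Delta_n\le n^{1-p/2+\eta}$ for all but $O(N^{1-c})$ of the integers $n\le N$.
\end{Remark}

\begin{Remark}
The proof uses (\ref{proj}) only through the condition (\ref{condaj}) below. This condition also holds under the weaker assumptions of Theorem 2.1 in DMR, by the estimate of $\E(|U_L-\tilde U_L|^{p-2}|Z_L^{(1)}|)$ obtained at the end of the proof of that theorem.
\end{Remark}

The next result shows that neither the rearrangement nor the logarithm can be removed, even when all the terms of the series (\ref{proj}) vanish.

\begin{Theorem}\label{ThLower}
Let $p\in]2,3]$ and let $(u_n)$ be a sequence of positive numbers tending to zero. There exists a stationary and ergodic sequence of martingale differences in $\LL^p$, with $\E(X_1^2|\F_0)=1$ almost surely, for which each of the two inequalities
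$$
\Delta_n\ge u_n\,n^{-\frac{p-2}{2(p-1)}}\qquad\text{and}\qquad \Delta_n^*\ge u_n\Big(\frac{\log n}{n}\Big)^{p/2-1}
$$
holds for infinitely many $n$.
\end{Theorem}

\begin{Remark}
For $p=3$, the first inequality shows that Bolthausen's rate $n^{-1/4}$ remains optimal for stationary sequences. In the examples for triangular arrays, the law of the increments is modified near the final time $n$. A stationary sequence has no final time, so that a different construction is needed.
\end{Remark}

\section{Rates of convergence for stationary sequences}\label{SecStat}

\begin{Definition}
A function $\psi:[1,\infty[\to[1,\infty[$ is {\em admissible} if it is nondecreasing and if there exists $\theta<\sqrt2$ such that $\psi(2x)\le\theta\psi(x)$ for all $x\ge1$.
\end{Definition}

For $C\ge1$, the functions $Cx^\beta$ with $\beta\in[0,1/2[$ and $C(3+\log x)$ are admissible. In the two theorems below, the constant $C$ depends only on $\theta$ and $\sigma$.

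\begin{Theorem}\label{ThW1}
Let $\psi$ be admissible. If $w_1(n)\le\psi(n)$ for all $n\geq 1$, then
$$
\Delta_n^*\le C\,\psi\Big(\frac n{\log n}\Big)\sqrt{\frac{\log n}{n}}\qquad\text{for all }n\ge2 .
$$
\end{Theorem}

\begin{Theorem}\label{ThW2}
Let $\psi$ be admissible. If $w_2(n)\le\psi(n)$ for all $n\geq 1$, then $\Delta_n^*\le C\psi(n)/\sqrt n$ for all $n\ge1$.
\end{Theorem}

\begin{Remark}
By Theorems \ref{ThMart} and \ref{ThLower}, the bound of Theorem \ref{ThW1} is optimal for $\psi(x)=Cx^\beta$, for every $\beta\in]0,1/2[$. The sums of independent signs show that Theorem \ref{ThW2} is optimal when $\psi$ is constant.
\end{Remark}

\begin{Remark}
For any set $A$ of $m$ positive integers, $\sum_{n\in A}\Delta_n\le\sum_{j\le m}\Delta_j^*$. Hence the average of $\Delta_n$ over $A$ satisfies the same bound as $\Delta_m^*$, with another constant. For example, if $w_2$ is bounded and $N$ is uniform on $\{m+1,\dots,2m\}$ and independent of the sequence, then the d.f.\ of $S_N/(\sigma\sqrt N)$ is within $O(m^{-1/2})$ of $\Phi$.
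\end{Remark}

The assumption of Theorem \ref{ThW1} can be checked on smooth test functions. Set
$$
d(n)=\sup_f\E\Big(f\Big(\frac{S_n}{\sigma\sqrt n}\Big)-f(Y)\Big),
$$
where $f$ runs over the $\F_0$-measurable random functions of class $C^3$ whose derivatives of orders $1$, $2$ and $3$ are bounded by $1$.

\begin{Proposition}\label{PropSmooth}
For any $n\ge1$, $\ w_1(n)\le\E|X_0|+\sigma+2\sigma\sum_{2^j\le n}2^{j/2}d(2^j)$.
\end{Proposition}

Consequently, if $d(n)=O(n^{-\gamma})$ with $\gamma\in]0,1/2[$, then $\Delta_n^*=O((n^{-1}\log n)^\gamma)$. We also obtain (\ref{new}) under the projective criteria of DMR for adapted sequences.

\begin{Corollary}\label{CorProj}
Let $p\in]2,3]$, let $X_0$ be centered and in $\LL^p$, and set $\sigma_n^2=n^{-1}\E(S_n^2)$. Assume that $\sum_{n>0}\E(X_n|\F_0)$ converges in $\LL^p$ and that
$$
\sum_{n\ge1}n^{p/2-2}\big\|n^{-1}\E(S_n^2|\F_0)-\sigma_n^2\big\|_{p/2}<\infty .
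$$
If $p=3$, assume also that $\sum_{n\ge1}n^{-1}\|\sum_{k\ge n}\E(X_k|\F_0)\|_3<\infty$. Then $\sigma_n^2$ has a limit $\sigma^2$ and, if $\sigma>0$, the bounds (\ref{new}) hold.
\end{Corollary}

\noindent{\bf Proof of Corollary \ref{CorProj}.} The proofs of Theorems 3.1 and 3.2 in DMR show that, under these assumptions, $S_n=M_n+R_n$, where $\sup_n\|R_n\|_p<\infty$ and $M_n$ is a martingale with stationary differences in $\LL^p$ satisfying (\ref{proj}). Since
\begin{equation}\label{perturb}
\E\,W_1(P_{S_n|\F_0},P_{M_n|\F_0})\le\E|S_n-M_n| ,
\end{equation}
the bounds on $w_1$ given by Theorem \ref{ThMart} for $M_n$ are valid for $S_n$. Theorem \ref{ThW1} then applies. $\square$

\section{Applications}\label{SecAppl}

\subsection{Linear processes}

\begin{Proposition}
Let $(\varepsilon_i)_{i\in\Z}$ satisfy the assumptions of Theorem \ref{ThMart}. Let $(a_j)_{j\ge0}$ be a summable sequence with $a=\sum_ja_j\ne0$, and let $X_k=\sum_{j\ge0}a_j\varepsilon_{k-j}$. If
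$$
\sum_{k=1}^n\Big(\sum_{j\ge k}|a_j|\Big)^2=O(n^{3-p}),
$$
then (\ref{new}) holds with $\sigma^2=a^2\E(\varepsilon_0^2)$.
\end{Proposition}

\noindent{\bf Proof.} Let $M_n=a(\varepsilon_1+\dots+\varepsilon_n)$. By Remark 4.3 in DMR, $\|S_n-M_n\|_2^2$ is at most a constant times the sum displayed above. Use (\ref{perturb}) and Theorems \ref{ThMart} and \ref{ThW1}. $\square$

\subsection{Unbounded functions of expanding maps}

Let $\tau$ be a map of $[0,1]$ preserving a probability $\mu$. Suppose that its transfer operator $K$ satisfies $\|dK^nh\|\le C\rho^n\|dh\|$ for some $\rho<1$ and every $h$ of bounded variation, where $\|dh\|$ is the total variation. The $\beta$-transformations and the Gauss map are examples. Let $f$ be a finite linear combination of functions of $\LL^p(\mu)$, each of which is monotonic on an open interval and zero outside.

\begin{Proposition}
Let $p\in]2,3]$ and $S_n=\sum_{k=1}^n(f\circ\tau^k-\mu(f))$. If the asymptotic variance $\sigma^2$ is positive, then (\ref{new}) holds.
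\end{Proposition}

\noindent{\bf Proof.} Let $(Y_i)$ be the stationary Markov chain with kernel $K$. Then $S_n$ has the same law as $\sum_{k=1}^n(f(Y_k)-\mu(f))$. The assumptions of Corollary \ref{CorProj} are checked for this sequence in the proofs of Propositions 4.3 and 4.4 of DMR. $\square$

\subsection{Bounded weakly dependent sequences}

Let $X_0$ be bounded and centered, and let
$$
\vartheta(k)=\max_{l\le4}\ \sup_{k\le k_1\le\dots\le k_l}\big\|\E(X_{k_1}\cdots X_{k_l}|\F_0)-\E(X_{k_1}\cdots X_{k_l})\big\|_1 .
$$
Dedecker, Merlev\`ede and Rio (2023) proved that $w_2(n)=O(1)$ if $\sum_kk^2\vartheta(k)<\infty$ and the asymptotic variance $\sigma^2$ is positive. This gives $\Delta_n=O(n^{-1/3})$. Theorem \ref{ThW2} yields the classical rate, with no logarithm.

\begin{Proposition}
If $X_0$ is bounded and centered, $\sum_{k\ge1}k^2\vartheta(k)<\infty$ and $\sigma>0$, then $\Delta_n^*=O(n^{-1/2})$.
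\end{Proposition}

\section{Proofs of the main results}\label{SecProofs}

Dividing by $\sigma$, we assume from now on that $\sigma=1$. The value of the constant $C$ may change at each occurrence. If $g$ is a random function, we write $g^{[m]}(\omega,x)=g(T^m\omega,x)$.

\subsection{Reduction to an occupation time}\label{SubRed}

In this subsection, $w_1\le\psi$ with $\psi$ admissible. Let $F_n$ be the d.f.\ of $P_{S_n|\F_0}$ and let $e_n=F_n-\Phi_n$, so that $\E\int|e_n|=w_1(n)$. For $1\le k\le n$, let
$$
F_{n,k}(u)=\E\big(\Phi_k(u-S_{n-k})\big|\F_0\big).
$$
This is the conditional d.f.\ obtained when the last $k$ variables are replaced by independent Gaussian ones. Note that $F_{n,n}=\Phi_n$. Conditioning on $\F_{n-k}$ and on $\F_{n-k'}$ respectively, we have for $k<k'\le n$
\begin{align}
F_n(u)-F_{n,k}(u)&=\E\big(e_k^{[n-k]}(u-S_{n-k})\big|\F_0\big),\label{id1}\\
F_{n,k}(u)-F_{n,k'}(u)&=\E\big((e_{k'-k}*\varphi_k)^{[n-k']}(u-S_{n-k'})\big|\F_0\big).\label{id2}
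\end{align}

\begin{Lemma}\label{LemTail}
For $1\le k\le n$, $\ \E\int|F_n-F_{n,k}|\le\psi(k)$ and $\E\|F_{n,k}-\Phi_n\|_\infty\le C\psi(k)/\sqrt k$.
\end{Lemma}

\noindent{\bf Proof.} The first bound follows from (\ref{id1}). By (\ref{id2}), $\E\|F_{n,k}-F_{n,k'}\|_\infty\le\psi(k)/\sqrt k$ if $k<k'\le2k$. Apply this along the sequence $\min(2^jk,n)$, $j\ge0$. Since $\theta<\sqrt2$, the bounds form a convergent geometric series. $\square$

\begin{Notation}
For $M$ dyadic, define the random function
$$
h_M(x)=\sup_{u\in\R}\big(|e_M(u)|-|u-x|/\sqrt M\big).
$$
It is $\F_0$-measurable and $M^{-1/2}$-Lipschitz, and $|e_M|\le h_M\le1$. For $m\ge0$, let
$$
\delta_M(m)=\sup_{x\in\R}\E\big(h_M^{[m]}(x-S_m)\big).
$$
Let $\Gamma(M)$ be the supremum of $\sum_{m\in A}\delta_M(m)$ over all the sets $A$ of $M$ nonnegative integers, so that $\Gamma(M)\le M$. For $b$ dyadic, let $\bar\Gamma(b)=\sum_{2^l<b}\Gamma(2^l)$.
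\end{Notation}

By (\ref{id1}) and Lemma \ref{LemTail}, $\Delta_n\le\delta_M(n-M)+C\psi(M)/\sqrt M$ for $n\ge M$. Fewer than $M$ integers $m$ satisfy $\delta_M(m)>\Gamma(M)/M$, and fewer than $M$ positive integers are less than $M$. Hence
\begin{equation}\label{red}
\Delta^*_{2M}\le\frac{\Gamma(M)}M+C\frac{\psi(M)}{\sqrt M},
\end{equation}
and it remains to estimate $\Gamma(M)$.

Let $m_1>\dots>m_M\ge0$ be integers and let $x_1,\dots,x_M$ be real numbers. Set $N=m_1$, $t_i=N-m_i$ and
$$
y_i=S_{t_i}+x_i .
$$
Then $t_1<\dots<t_M$, and $y_i$ is $\F_{t_i}$-measurable. Composing the $i$-th term with $T^{t_i}$, we get
\begin{equation}\label{occ}
\sum_{i=1}^M\E\big(h_M^{[m_i]}(x_i-S_{m_i})\big)=\E\sum_{i=1}^Mh_M^{[N]}(y_i-S_N).
\end{equation}
The quantity $\Gamma(M)$ is the supremum of the left hand side over the $m_i$'s and the $x_i$'s. On the right hand side, the same random function is evaluated at all the points $y_i$. The next lemma bounds the number of returns of these points in terms of $\Gamma$ at smaller scales.

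\begin{Lemma}\label{LemRet}
Let $b\le M$ be dyadic. For each $i$, there is a nonnegative $\F_{t_i}$-measurable variable $\Xi_i$ with $\E(\Xi_i)\le\bar\Gamma(b)$ such that, for every $R>0$,
$$
\sum_{j\le M,\ 0<j-i<b}\PP\big(|y_j-y_i|\le R\,\big|\,\F_{t_i}\big)\le8R\sqrt b+2\Xi_i .
$$
\end{Lemma}

\noindent{\bf Proof.} Let $k$ be dyadic. Since $|e_k(u)|\le h_k(z)+R/\sqrt k$ for $|u-z|\le R$, and since $h_k$ is continuous,
\begin{equation}\label{conc}
P_{S_k|\F_0}([z-R,z+R])\le3R/\sqrt k+2h_k(z)\qquad\text{for all }z\text{ and }R.
\end{equation}
Let $j$ be such that $k\le j-i<2k$. Then $s=t_j-k\ge t_i$. The event $|y_j-y_i|\le R$ means that $S_{t_j}-S_s$ is within $R$ of the $\F_s$-measurable variable $z_j=x_i-x_j-(S_s-S_{t_i})$. Conditioning first on $\F_s$ and using (\ref{conc}),
$$
\PP\big(|y_j-y_i|\le R\,\big|\,\F_{t_i}\big)\le3R/\sqrt k+2\,\Xi_{i,j},\qquad\text{where }\ \Xi_{i,j}=\E\big(h_k^{[s]}(z_j)\big|\F_{t_i}\big).
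$$
The variable $\Xi_{i,j}$ does not depend on $R$, and by stationarity $\E(\Xi_{i,j})\le\delta_k(t_j-k-t_i)$. For a given $k$ there are at most $k$ values of $j$, and they give distinct integers $t_j-k-t_i$. Hence the corresponding expectations add up to at most $\Gamma(k)$. Let $\Xi_i=\sum_j\Xi_{i,j}$ and sum over the dyadic $k<b$, using
\begin{equation}\label{geo}
\sum_{2^l<b}2^{l/2}\le\frac{\sqrt b}{\sqrt2-1}\le\frac52\sqrt b .\qquad\square
\end{equation}

\subsection{Proof of Theorem \ref{ThW1}}

For $M$ dyadic, let $L=L(M)$ be the smallest dyadic integer such that $L\ge\log M$, and let $b=b(M)=M/L$. Then $b$ is dyadic. In the following proposition, nothing is assumed about the dependence between $g$ and the points $y_i$.

\begin{Proposition}\label{PropOcc}
Let $g:\R\to[0,1]$ be a random function which is $M^{-1/2}$-Lipschitz. Then
$$
\E\sum_{i=1}^Mg(y_i)\le2400\,\frac M{\sqrt b}\,\E\int g+8\sqrt M+\frac15\sqrt{\frac Mb}\;\bar\Gamma(b).
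$$
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{PropOcc}.} With the variables $\Xi_i$ of Lemma \ref{LemRet}, define the radii
$$
\rho_i=\max\big(1,\Xi_i/(20\sqrt b)\big).
$$
For $R$ dyadic, let $\mathcal D_R$ be the partition of $\R$ into the intervals $[lR,(l+1)R[$, $l\in\Z$. Let $I_R(y)$ be the interval of $\mathcal D_R$ which contains $y$, and set
$$
N_{i,R}=\card\{j\ge i:\ y_j\in I_R(y_i),\ \rho_j\le R\},\qquad c_R=50R\sqrt b .
$$

\smallskip\noindent{\it Step 1.} We claim that
\begin{equation}\label{crowd}
\PP(N_{i,R}>4Lc_R)\le1/M .
\end{equation}
For $j\ge i$, let $\xi_j$ be the indicator of the event $\{y_j\in I_R(y_i),\ \rho_j\le R\}$, which belongs to $\F_{t_j}$. Divide $\{i,\dots,M\}$ into at most $L$ groups of at most $b$ consecutive indices, and let $J$ be one of these groups. If $j\in J$ and $\xi_j=1$, any later index $j'\in J$ with $\xi_{j'}=1$ satisfies $|y_{j'}-y_j|\le R$. Moreover $2\Xi_j\le40R\sqrt b$. By Lemma \ref{LemRet}, on $\{\xi_j=1\}$,
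$$
\E\Big(\sum_{j'\in J,\,j'\ge j}\xi_{j'}\Big|\F_{t_j}\Big)\le1+48R\sqrt b\le c_R .
$$
The same bound holds on $\{\xi_j=0\}$, as one sees by stopping at the first index $j'\ge j$ of $J$ for which $\xi_{j'}=1$. By Lemma \ref{LemKh}, the conditional expectation of $\exp(\sum_{j\in J}\xi_j/(2c_R))$ given $\F_{t_{\min J}}$ is at most $2$. Conditioning group after group, we get $\E\exp(N_{i,R}/(2c_R))\le2^L$. Hence the probability in (\ref{crowd}) is at most $2^Le^{-2L}\le e^{-L}\le1/M$.

\smallskip\noindent{\it Step 2.} The indices $i$ for which $\sqrt Mg(y_i)\le4\rho_i$ contribute to $\E\sum_ig(y_i)$ at most
\begin{equation}\label{small}
\frac4{\sqrt M}\sum_{i=1}^M\E(\rho_i)\le4\sqrt M+\frac15\sqrt{\frac Mb}\;\bar\Gamma(b).
\end{equation}

\smallskip\noindent{\it Step 3.} For any other index $i$, there is a dyadic $R$ such that $2R<\sqrt Mg(y_i)\le4R$. It satisfies $\rho_i\le R<\sqrt M/2$. By the Lipschitz property, $R<\sqrt Mg<5R$ on the whole interval $I_R(y_i)$. Let $n_R$ be the number of intervals of $\mathcal D_R$ on which these two inequalities hold. At a given point they hold for at most three dyadic values of $R$, so that
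$$
\sum_RR^2n_R\le3\sqrt M\int g .
$$
Let $I\in\mathcal D_R$. The numbers $N_{i,R}$ attached to the indices $i$ such that $y_i\in I$ and $\rho_i\le R$ are distinct positive integers. Hence at most $4Lc_R$ of these indices satisfy $N_{i,R}\le4Lc_R$. It follows that the contribution of the indices considered in this step is at most
$$
\sum_{R<\sqrt M/2}\frac{4R}{\sqrt M}\Big(4Lc_R\,n_R+\card\{i:N_{i,R}>4Lc_R\}\Big).
$$
The first part of this sum is at most $2400L\sqrt b\int g$, and $L\sqrt b=M/\sqrt b$. By (\ref{crowd}), the expectation of the second part is at most $4$. Together with (\ref{small}), this proves the proposition. $\square$

\medskip

We return to the proof of Theorem \ref{ThW1}. Let $\kappa=\|F_{M,b}-\Phi_M\|_\infty$, so that $(|e_M|-\kappa)_+\le|F_M-F_{M,b}|$. By Lemma \ref{LemTail} and item 1 of Lemma \ref{LemEnv},
$$
\E(\kappa)\le C\frac{\psi(b)}{\sqrt b}\qquad\text{and}\qquad\E\int(h_M-\kappa)_+\le3\,\E\int(|e_M|-\kappa)_+\le3\psi(b).
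$$
In (\ref{occ}), bound $h_M$ by $\kappa+(h_M-\kappa)_+$, and apply Proposition \ref{PropOcc} to the function $g(y)=(h_M-\kappa)_+^{[N]}(y-S_N)$. Since $M/\sqrt b=\sqrt{ML}$ and $\psi\ge1$, we obtain
\begin{equation}\label{rec}
\Gamma(M)\le C_1\sqrt{ML}\,\psi(b)+\frac15\sqrt{\frac Mb}\;\bar\Gamma(b),
\end{equation}
where $C_1$ does not depend on $M$. We now prove by induction that
\begin{equation}\label{Gam}
\Gamma(M)\le2C_1\sqrt{ML(M)}\;\psi(b(M))\qquad\text{for every dyadic }M.
\end{equation}
The sum $\bar\Gamma(b)$ involves only dyadic integers $k<b\le M$ (it is empty when $M=1$). For such $k$, we have $L(k)\le L$ and $b(k)\le b$. By the induction hypothesis and (\ref{geo}), $\bar\Gamma(b)\le5C_1\sqrt{bL}\,\psi(b)$. Inserting this into (\ref{rec}) gives (\ref{Gam}).

By admissibility, $\psi(M)/\sqrt M\le\psi(b)/\sqrt b$. Therefore (\ref{red}) and (\ref{Gam}) yield $\Delta_{2M}^*\le C\psi(b)/\sqrt b$. Given $n$, choose $M$ such that $2M\le n<4M$. For $n$ large, $C^{-1}n/\log n\le b\le n/\log n$, and the theorem follows. $\square$

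\subsection{Proof of Theorem \ref{ThW2}}

Since $w_1\le w_2$, Subsection \ref{SubRed} applies. Let $R=\psi(M)$ and $g(y)=h_M^{[N]}(y-S_N)$. By Lemma \ref{LemEnv},
$$
\E\int g^2\le3\,\E\int e_M^2\le3R^2/\sqrt M .
$$
Let $\ell(u)=\card\{i:|y_i-u|\le R\}$. By Lemma \ref{LemRet} with $b=M$,
$$
\E\int\ell^2\le2R\sum_{i,j}\PP(|y_i-y_j|\le2R)\le CRM\big(R\sqrt M+\bar\Gamma(M)\big).
$$
As $g$ is $M^{-1/2}$-Lipschitz, $g(y_i)$ exceeds the mean of $g$ over $[y_i-R,y_i+R]$ by at most $R/\sqrt M$. Hence $\sum_ig(y_i)\le R\sqrt M+(2R)^{-1}\int g\,\ell$. From (\ref{occ}) and the Cauchy--Schwarz inequality,
$$
\Gamma(M)\le R\sqrt M+C_2\big(R\sqrt M\big)^{1/2}\big(R\sqrt M+\bar\Gamma(M)\big)^{1/2}.
$$
Choose $\Lambda$ such that $1+C_2(1+5\Lambda/2)^{1/2}\le\Lambda$. By (\ref{geo}) and induction, $\Gamma(M)\le\Lambda\sqrt M\psi(M)$ for every dyadic $M$. We conclude with (\ref{red}). $\square$

\subsection{Proof of Proposition \ref{PropSmooth}}

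The identities (\ref{id1}) and (\ref{id2}) hold with no assumption on $w_1$. Choose integers $1=k_0<k_1<\dots<k_m=n$ as follows: double up to the largest dyadic integer not exceeding $n$, then add one by one the terms of the binary expansion of the remainder. Each difference $l=k_{i+1}-k_i$ is dyadic and at most $k_i$, and each value of $l$ occurs at most twice.

By (\ref{id1}), $\E\int|F_n-F_{n,1}|\le w_1(1)\le\E|X_0|+1$. By (\ref{id2}), and since $k_i\ge l$,
$$
\E\int|F_{n,k_i}-F_{n,k_{i+1}}|\le\E\int|e_l*\varphi_l|=\E\big((f*\varphi_l)(S_l)-(f*\varphi_l)(\sqrt l\,Y)\big),
$$
where $f$ is a primitive of $-\mathrm{sign}(e_l*\varphi_l)$. The function $f$ is $\F_0$-measurable and $1$-Lipschitz. As $\int|\varphi_1'|\le1$ and $\int|\varphi_1''|\le1$, the function $x\mapsto l^{-1/2}(f*\varphi_l)(\sqrt l\,x)$ has its first three derivatives bounded by $1$. The last expectation is therefore at most $\sqrt l\,d(l)$. Summing over $i$ completes the proof. $\square$

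\subsection{Proof of Theorem \ref{ThMart}}

By Proposition \ref{PropSmooth} and Theorem \ref{ThW1}, it suffices to show that $d(k)=O(k^{1-p/2})$ for $k$ dyadic. We use a conditional form of the dyadic scheme of DMR. For $k=2^j$, set
$$
Z_j=\E(S_k^2|\F_0)-k,\qquad a_j=\E\big((|S_k|+\sqrt k)^{p-2}\,|Z_j\circ T^k|\big).
$$
We first check that
\begin{equation}\label{condaj}
\sum_{j\ge0}2^{-j}a_j<\infty .
\end{equation}
By the martingale property, $B_n=\|\E(S_n^2|\F_0)-n\|_{p/2}$ is subadditive. Averaging $B_k\le B_m+B_{k-m}$ over $k/4\le m\le3k/4$, we see that (\ref{proj}) implies $\sum_j2^{j(p/2-2)}B_{2^j}<\infty$. The inequalities of H\"older and Burkholder give $a_j\le Ck^{p/2-1}B_k$, whence (\ref{condaj}).

Let $\mathcal G$ be the class of $\F_0$-measurable random functions $g$ of class $C^2$ such that $g'$ and $g''$ are bounded by some nonrandom constant and $|g''(x)-g''(y)|\le|x-y|^{p-2}$. Write $g_k=g*\varphi_k$, which belongs to $\mathcal G$, and define
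$$
r_j=\sup_{g\in\mathcal G}\E\Big(g(S_k)-g_k(0)-\frac12g_k''(0)Z_j\Big),\qquad k=2^j .
$$
Taylor's formula at $0$, together with $\E(X_1|\F_0)=0$ and $|g_1''(0)-g''(0)|\le1$, gives $r_0\le C(1+\E|X_0|^p)$. Next, write
$$
g(S_{2k})-g_{2k}(0)=\big(g(S_{2k})-g_k(S_k)\big)+\big(g_k(S_k)-g_{2k}(0)\big).
$$
Apply the definition of $r_j$ to the function $g(S_k+\cdot)$, after a shift by $T^{-k}$, and then to the function $g_k$. This gives
$$
\E\big(g(S_{2k})-g_{2k}(0)\big)\le2r_j+\frac12\E\big(g_k''(S_k)\,Z_j\circ T^k\big)+\frac12\E\big(g_{2k}''(0)Z_j\big).
$$
Now $Z_{j+1}=Z_j+\E(Z_j\circ T^k|\F_0)$, the variable $g_{2k}''(0)$ is $\F_0$-measurable, and $|g_k''(S_k)-g_{2k}''(0)|\le(|S_k|+\sqrt k)^{p-2}$ by Jensen's inequality. Hence $r_{j+1}\le2r_j+a_j/2$, and (\ref{condaj}) implies $r_j\le C2^j$.

If $f$ is as in the definition of $d(k)$, then $x\mapsto\frac12k^{p/2}f(x/\sqrt k)$ belongs to $\mathcal G$. Since $\E|Z_j|\le k^{1-p/2}a_j\le Ck^{2-p/2}$, we conclude that
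$$
d(k)\le2k^{-p/2}r_j+(2k)^{-1}\E|Z_j|\le Ck^{1-p/2}.\qquad\square
$$

\subsection{Proof of Theorem \ref{ThLower}}

We modify a Gaussian sequence inside rare blocks, without changing the sum over any modified block. The modifications are triggered by the past. Let $\gamma=p/2-1$.

\medskip\noindent{\it The construction.} Let $k_1<k_2<\cdots$ be even integers, each dividing the next, to be chosen later. Take three independent objects: a sequence $(\varepsilon_t)_{t\in\Z}$ of independent $N(0,1)$ variables, an array $(U_{i,t})_{i\ge1,t\in\Z}$ of independent uniform variables, and a Haar distributed element $O$ of the projective limit of the groups $\Z/k_i\Z$. The {\em blocks of level $i$} are the integer intervals $]s,s+k_i]$ with $s\equiv O$ modulo $k_i$. They form nested partitions of $\Z$.

Consider the martingale of Lemma \ref{LemBlock} with $k=k_i$. Its terminal value has law $G_{k_i}$. By disintegration with respect to this value, we can attach to each block $I=]s,s+k_i]$ a vector $(X_t^I)_{t\in I}$ which is a fixed function of $\sum_{t\in I}\varepsilon_t$ and $U_{i,s+k_i}$, has the law of the increments of this martingale, and satisfies $\sum_{t\in I}X_t^I=\sum_{t\in I}\varepsilon_t$.

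For a small $\eta>0$, let $q_i=\eta2^{-i}k_i^{-\gamma}$ and
$$
\mathcal N_i=\{[k_i^{p-1}]\}\ \text{ if $i$ is odd},\qquad\mathcal N_i=\{N_i,\dots,2N_i\}\text{ with }N_i=[\eta k_i\log k_i]\ \text{ if $i$ is even}.
$$
In both cases $\min\mathcal N_i/k_i\to\infty$ as $k_i\to\infty$. Consider the event
\begin{equation}\label{tube}
|\varepsilon_0+\varepsilon_{-1}+\dots+\varepsilon_{1-m}|\le\sqrt{k_i}\quad\text{for all }n\in\mathcal N_i\text{ and all }m\in[n-k_i,n].
\end{equation}
If $i$ is odd, its probability is at least $c(k_i/k_i^{p-1})^{1/2}=ck_i^{-\gamma}$, with $c>0$ absolute. If $i$ is even, it is at least the probability that a Brownian motion stays in $[-1,1]$ up to time $2N_i/k_i$, hence at least $c\exp(-\pi^2N_i/(4k_i))$. We fix $\eta$ so small that both bounds exceed $q_i$. We then choose a subevent $E_i$ of (\ref{tube}), of probability exactly $q_i$, depending on finitely many of the variables $\varepsilon_t$, $t\le0$. A block $]s,s+k_i]$ of level $i$ is called {\em active} if $E_i$ occurs for the shifted sequence $(\varepsilon_{s+t})_{t\le0}$.

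As $\sum q_i<\infty$, almost surely each $t$ lies in finitely many active blocks. We set $X_t=X_t^I$, where $I$ is the largest of them, and $X_t=\varepsilon_t$ if there is none. The sequence $(X_t)$ is a factor of the product of an ergodic rotation and a Bernoulli shift, so that it is stationary and ergodic. The position of $t$ in its block of level $i$ is uniform, and $X^I$ is independent of the activity of $I$ given $O$. Hence, by Lemma \ref{LemBlock},
$$
\E|X_0|^p\le\E|\varepsilon_0|^p+C\sum_iq_ik_i^{\gamma}<\infty .
$$

Let $\F_t=\sigma(X_u,u\le t)$. To compute the conditional moments of $X_t$, fix $O$ and regard $\{t\}$ as an active block of level $0$, with $X_t^{\{t\}}=\varepsilon_t$. Let $I=]s,s']$ be a block containing $t$, and let $H$ be the event that $I$ is the largest active block containing $t$. Let $\mathcal H_s$ be the $\sigma$-algebra generated by the $\varepsilon_u$ and the $U_{i,u}$ with $u\le s$. Then $H\in\mathcal H_s$. On $H$, no active block contains both $s$ and $s+1$, so that the variables $X_u$, $u\le s$, coincide with $\mathcal H_s$-measurable variables. Also $X_u=X_u^I$ for $u\in I$ on $H$, and $X^I$ is independent of $\mathcal H_s$. Summing over $I$, we get $\E(X_t|\F_{t-1})=0$ and $\E(X_t^2|\F_{t-1})=1$.

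\medskip\noindent{\it The effect of level $i$.} Suppose that $k_1,\dots,k_{i-1}$ have been chosen. Write $k=k_i$ and $q=q_i$, and let $n\in\mathcal N_i$. The symbols $O$ and $o$ in the estimates below refer to $k\to\infty$, uniformly in $n\in\mathcal N_i$. Let $S$ and $S'$ be the sums over $]0,n]$ of the sequences constructed with the levels up to $i$ and up to $i-1$ respectively. Let
$$
f(x)=f_0\big(x/(\lambda\sqrt k)\big),\qquad f_0(x)=x^3/(1+x^6),
$$
where $\lambda$ is an absolute constant to be fixed. The function $f_0$ is odd, bounded, Lipschitz and integrable. Its total variation is $2$, and $|f_0(x)-x^3|\le x^4$.

Since the block sums are preserved, $S'=\varepsilon_1+\dots+\varepsilon_n+R_n-R_0$. Here $R_t$ is the partial sum, up to time $t$, of the modifications made in the block of level $i-1$ containing $t$ (and $R_t=0$ if $i=1$). The norm $\|R_t\|_4$ does not depend on $k$, and for $k$ large $R_0$ and $R_n$ do not involve the variables $\varepsilon_t$ with $k<t\le n-k$. The sum $V_0$ of these variables is Gaussian with variance at least $n/2$. Integrating first with respect to $V_0$, and using that $f$ is odd with total variation $2$, we obtain
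\begin{equation}\label{e1}
\E f(S')=O(n^{-1/2})=o(q).
\end{equation}

Let $A_0$ and $A_1$ be the events that the blocks of level $i$ containing $1$ and $n$, respectively, are active. Outside $A_0\cup A_1$ we have $S=S'$. Let $]s,s+k]$ be the block containing $n$, and let $V=\varepsilon_1+\dots+\varepsilon_s$. On $A_1$, $|V|\le\sqrt k$ by (\ref{tube}). Given $O$, the variable $V$ is independent of $A_0$. Hence
\begin{equation}\label{e2}
\PP(A_0\cap A_1)=O\big(q\sqrt{k/n}\big)=o(q).
\end{equation}
On $A_0\setminus A_1$, each of $S$ and $S'$ coincides with the sum of $V_0$ and a variable which, together with $A_0$, is independent of $V_0$. Since $\int|f|=O(\sqrt k)$,
\begin{equation}\label{e3}
\E\big(|f(S)-f(S')|{\bf 1}_{A_0\setminus A_1}\big)=O\big(q\sqrt{k/n}\big)=o(q).
\end{equation}

Let $j=n-s$, which is uniform on $\{1,\dots,k\}$. Let $M_j$ be the sum of the first $j$ terms of the vector attached to $]s,s+k]$, and let $T_j=\varepsilon_{s+1}+\dots+\varepsilon_n$. On $A_1\setminus A_0$,
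$$
S=V+M_j-R_0\qquad\text{and}\qquad S'=V+T_j+R_n-R_0 .
$$
The Lipschitz constant of $f$ is $O(k^{-1/2})$. By H\"older's inequality, dropping $R_0$ and $R_n$ on this event changes the expectations by $O(k^{-1/2}q^{3/4})=o(q)$. Combining this with (\ref{e1}), (\ref{e2}) and (\ref{e3}),
$$
\E f(S)=\E\big((f(V+M_j)-f(V+T_j)){\bf 1}_{A_1}\big)+o(q).
$$
Given $O$, the event $A_1$ has probability $q$, the pair $(M_j,T_j)$ is independent of $(V,A_1)$, and $M_j$ and $T_j$ are centered with variance $j$. Their fourth moments are at most $3k^2$. Replacing $f_0(x)$ by $x^3$ and using Lemma \ref{LemBlock}, we get
$$
\E f(S)\ge q\,\big(c_1\lambda^{-3}-C\lambda^{-4}\big)+o(q),
$$
with $c_1$ and $C$ absolute. Fix $\lambda$ such that $c_1\lambda^{-3}-C\lambda^{-4}=5c_2>0$. For $k$ large, $\E f(S)\ge4c_2q$. As $\E f(\sqrt nY)=0$ and $f$ has total variation $2$, the Kolmogorov distance between the law of $S$ and $G_n$ is at least $2c_2q$.

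\medskip\noindent{\it Choice of the $k_i$'s.} We choose the $k_i$'s one after the other, so large that the above estimate holds and that $q_i\max\mathcal N_l\le2^{-i}c_2q_l$ for all $l<i$. For $n\in\mathcal N_i$, we then have $\PP(S_n\ne S)\le n\sum_{l>i}q_l\le c_2q_i$, and consequently
$$
\Delta_n\ge c_2\eta2^{-i}k_i^{-\gamma}\qquad\text{for all }n\in\mathcal N_i .
$$
If $i$ is odd, $k_i^{-\gamma}$ is of order $n^{-(p-2)/(2(p-1))}$. If $i$ is even, the same quantity is of order $(N_i^{-1}\log N_i)^\gamma$, and the lower bound holds for $\Delta^*_{N_i}$ because $\mathcal N_i$ has more than $N_i$ elements. Since $u_n\to0$, both inequalities of the theorem are obtained by taking each $k_i$ large enough. $\square$

\section{Appendix}

\subsection{Lipschitz envelopes}

\begin{Lemma}\label{LemEnv}
Let $\mu$ be a law on $\R$ with d.f.\ $F$, and let $M>0$. Set $e=F-\Phi_M$ and $h(x)=\sup_u(|e(u)|-|u-x|/\sqrt M)$. Then:
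\begin{enumerate}
\item For any $t>0$, the Lebesgue measure of $\{h>t\}$ is at most three times that of $\{|e|>t\}$. In particular, $\int(h-\kappa)_+\le3\int(|e|-\kappa)_+$ for any $\kappa\ge0$, and $\int h^2\le3\int e^2$.
\item $\int e^2\le(2\pi M)^{-1/2}\,W_2^2(\mu,G_M)$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.} If $h(x)>t$, there is $u$ such that $|u-x|<l$, where $l=\sqrt M(|e(u)|-t)$. The function $F$ is nondecreasing and $\Phi_M$ is $M^{-1/2}$-Lipschitz. Hence $|e|>t$ on $]u,u+l[$ if $e(u)>0$, and on $]u-l,u[$ if $e(u)<0$. Thus $x$ lies in the threefold dilation, about its center, of a connected component of the interior of $\{|e|>t\}$. This proves item 1.

Let $D$ be the region between the graphs of $F$ and $\Phi_M$. Then $\int e^2=2\iint_D|t-\Phi_M(u)|\,du\,dt$. The section of $D$ at height $t$ is the interval with endpoints $F^{-1}(t)$ and $\Phi_M^{-1}(t)$, and $|t-\Phi_M(u)|\le(2\pi M)^{-1/2}|u-\Phi_M^{-1}(t)|$. Integrating in $u$ and then in $t$ gives item 2. $\square$

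\subsection{An exponential inequality}

The following is the discrete form of a lemma of Khas'minskii (1959).

\begin{Lemma}\label{LemKh}
Let $\xi_1,\dots,\xi_m$ be nonnegative variables adapted to a filtration $(\mathcal H_j)$. If $\E(\xi_j+\dots+\xi_m|\mathcal H_j)\le c$ for every $j$, then $\E\big(\exp((\xi_1+\dots+\xi_m)/(2c))\big|\mathcal H_1\big)\le2$.
\end{Lemma}

\noindent{\bf Proof.} We have $(\sum_j\xi_j)^l\le l!\sum_{j_1\le\dots\le j_l}\xi_{j_1}\cdots\xi_{j_l}$. Summing successively over $j_l,j_{l-1},\dots,j_1$, the conditional expectation of the right hand side is at most $l!\,c^l$. It remains to expand the exponential. $\square$

\subsection{A skewed martingale with Gaussian terminal value}

\begin{Lemma}\label{LemBlock}
Let $p\in]2,3]$. For any even integer $k\ge2$, there is a martingale $(M_j)_{0\le j\le k}$, with $M_0=0$, whose increments have conditional variance $1$, such that $M_k$ has law $G_k$ and
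$$
\frac1k\sum_{j=1}^k\E(M_j^3)=c_1k^{3/2},\qquad\frac1k\sum_{j=1}^k\E|M_j-M_{j-1}|^p\le Ck^{p/2-1},\qquad\max_{j\le k}\E(M_j^4)\le3k^2 .
$$
The constants $c_1>0$ and $C$ do not depend on $k$.
\end{Lemma}

\noindent{\bf Proof.} Let $\nu$ be the law with density $(1+\chi)\varphi_1$, where $\chi(x)=e^{-3/2}\sin x-\frac12\sin2x$. It has mean $0$, variance $1$ and third moment $c_0=3e^{-2}$. As $\chi$ is odd, the average of $\nu$ and of its reflection is $G_1$.

Let $m=k/2$. We first construct a martingale $(N_j)_{0\le j\le m}$ with unit conditional variances such that $N_m/\sqrt m$ has law $\nu$. As in the embedding of Bass (1983), let $\zeta$ be a function of a Brownian motion at time $1$ such that $\zeta/\sqrt m$ has law $\nu$, and let $(\mathcal B_t)_{0\le t\le1}$ be the Brownian filtration. The conditional variance $v_t=\E(\zeta^2|\mathcal B_t)-\E(\zeta|\mathcal B_t)^2$ is continuous in $t$, with $v_0=m$ and $v_1=0$. Let $\tau_j$ be the first time at which $v_t=m-j$, and let $N_j=\E(\zeta|\mathcal B_{\tau_j})$. The times $\tau_j$ increase with $j$, $N_0=0$ and $N_m=\zeta$. Moreover
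$$
\E\big((N_j-N_{j-1})^2\big|\mathcal B_{\tau_{j-1}}\big)=v_{\tau_{j-1}}-\E(v_{\tau_j}|\mathcal B_{\tau_{j-1}})=1 .
$$

Now toss a fair coin. On heads, the first $m$ increments of $M$ are those of $N$, and the last $m$ are independent standard normal variables. On tails, the first $m$ increments are independent standard normal variables, and the last $m$ are those of $-N$. Then $M$ is a martingale with unit conditional variances, and $M_k$ has law $G_k$. Finally
$$
\sum_{j=1}^k\E(M_j^3)=\frac12\Big(\sum_{j=1}^m\E(N_j^3)+m\,\E(N_m^3)\Big)-\frac12\sum_{j=1}^m\E(N_j^3)=\frac{c_0}2\,m^{5/2},
$$
which is the first assertion. The second one follows from Burkholder's inequality, since $\sum_j|M_j-M_{j-1}|^p\le(\sum_j(M_j-M_{j-1})^2)^{p/2}$. The third one follows from Jensen's inequality. $\square$

\end{document}
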